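\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Fl}{\overline{\mathbb F}_\ell}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fpb}{\bar{\mathfrak p}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
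\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\subjclass[2020]{Primary: 11G10, Secondary: 11G05, 11G40, 11R23}

\begin{document}
\title{Prescribing Tate--Shafarevich groups of abelian varieties over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which finite abelian groups occur as Tate--Shafarevich groups of abelian varieties over $\Q$, and answer this question at any finite set of primes. For every finite abelian group $B$ we construct an abelian variety over $\Q$ whose Tate--Shafarevich group is finite and isomorphic to $B\times C\times C$, where all prime factors of $|C|$ exceed a bound chosen in advance. The result is unconditional. The varieties are built by twisting elliptic curves by lattices in rational representations of ring class groups. The required cyclic factors come from a change in one local condition, and the unwanted primes are removed using Heegner points.
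\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Tate--Shafarevich group $\Sha(A/\Q)$ of an abelian variety is conjectured to be finite. Even when finiteness is known, little is known about the group structures that can arise. This is the question with which Stein opens \cite{Stein}.

For an elliptic curve, a finite Tate--Shafarevich group has the form $C\times C$ by Cassels \cite{Cassels}. For a principally polarised abelian variety it has the form $C\times C$ or $\Z/2\times C\times C$, and Poonen and Stoll \cite{PS} showed that both occur. Without a principal polarisation there are more possibilities. Stein \cite{Stein} found Tate--Shafarevich groups of order $p$ times a square for odd primes $p<25000$, and conjectured that every squarefree integer is the non-square part of the order of some $\Sha(A/\Q)$. Keil \cite{Keil} gave examples among abelian surfaces, and Konstantinou \cite{Kon} proved the conjecture.

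These results concern the order modulo squares. A second line of work produces large subgroups. Shnidman--Weiss \cite{SW} and Flynn--Shnidman \cite{FS} do this for geometrically simple varieties over $\Q$, and Biswas--Creutz \cite{BC} for elliptic curves over global function fields. Neither kind of result prescribes the group itself, since that also requires an upper bound. Our main result does so at any finite set of primes.

\begin{theorem}[{Theorem \ref{thm:general}}]\label{thm:intro}
Let $B$ be a finite abelian group, and let $S$ be a finite set of primes containing those that divide $|B|$. There are abelian varieties $A/\Q$ of arbitrarily large dimension such that $\Sha(A/\Q)$ is finite and
$$\Sha(A/\Q)\simeq B\times C\times C,$$
where no prime of $S$ divides $|C|$. In particular $\prod_{\ell\in S}\Sha(A/\Q)[\ell^\infty]\simeq B$.
\end{theorem}

Thus there is no restriction on a primary component of a finite Tate--Shafarevich group over $\Q$, and no relation between finitely many of them. Stein's conjecture follows by taking orders modulo squares.

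\begin{example}
There is an abelian variety over $\Q$ with finite Tate--Shafarevich group whose $2$-part is $\Z/4$, whose $3$-part is $\Z/3\times\Z/27$, and which has no element of order $\ell$ for any prime $5\le\ell\le10^{100}$. This group has square order, but it is not of the form $C\times C$.
\end{example}

\begin{remark}
We do not prove that $C$ can be taken to be trivial. Our varieties have positive rank, and are geometrically products of elliptic curves.
\end{remark}

\subsection{Cyclic groups from lattices}
By taking products and Weil restrictions, it suffices to realise $\Z/p^k$ over some number field. We do this over an imaginary quadratic field.

\begin{theorem}[{Theorem \ref{thm:cyclic}}]
Let $p$ be a prime, $k\geq1$, and $S$ a finite set of primes containing $p$. There are an imaginary quadratic field $K$, isogenous abelian varieties $A_0,\dots,A_k$ over $K$, and a finite group $C$ of order prime to $S$, such that $\Sha(A_i/K)\simeq\Z/p^i\times C\times C$ for all $i$.
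\end{theorem}

As in \cite{Stein} and \cite{Kon}, the varieties are twists of a power of an elliptic curve $E$. We take $E$ supersingular at $p$, and $A_0$ is its twist by a ring $R$ on which the Galois group acts through units. The action is ramified at auxiliary primes, chosen so that a Selmer group with the strict condition at one prime above $p$ and the relaxed condition at the other is zero. This forces $\Sha(A_0/K)[p^\infty]=0$.

The varieties $A_i$ correspond to Galois-stable sublattices of $R$ that are not ideals. The failure to be an ideal is detected at exactly one auxiliary prime, and this produces the cyclic group.

The auxiliary primes are those of Kolyvagin, and we handle them with the transverse local conditions of Mazur--Rubin \cite{MR} and Howard \cite{Howard}. Selmer groups with asymmetric conditions at $p$ are familiar from anticyclotomic Iwasawa theory; see for instance \cite{JSW}. Vanishing theorems for $\Sha[p^\infty]$ in anticyclotomic towers are proved in \cite{MN} and \cite{MMZ}.

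\subsection{Removing the other primes}
The auxiliary primes give no control over $\Sha[\ell^\infty]$ for $\ell\neq p$. To obtain it, we arrange that every character occurring in $R$ is highly ramified at $p$. The associated Heegner points are then non-zero modulo each $\ell\in S\setminus\{p\}$, and Kolyvagin's method shows that $\Sha[\ell]=0$.

This step is modelled on Washington's theorem on class numbers in cyclotomic towers \cite{Wash}. The non-vanishing argument is that of Vatsal \cite{Vatsal} and Cornut \cite{Cornut}, in a form close to Chida--Hsieh \cite{CH}, and the descent follows Bertolini--Darmon \cite{BD}. We give both in detail, because we need a ramified tame character and all primes $\ell\ne p$, including $2$, $3$ and the primes of bad reduction.

\subsection{Layout}
Section \ref{sec:lattices} recalls twists by lattices and constructs the ring $R$. Section \ref{sec:main} computes the Tate--Shafarevich groups of the resulting twists. Section \ref{sec:app} deduces Theorem \ref{thm:intro}. Appendix \ref{app:cheb} contains the Chebotarev arguments, and Appendix \ref{app:heeg} the non-vanishing of Heegner points.

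\subsection{Notation}
For an elliptic curve $E/\Q$ and an imaginary quadratic field $K$ in which $p$ splits, we use the following notation.

\medskip
\begin{tabular}{ll}
$G_F$ & the absolute Galois group of a field $F$,\\
$N$, $a_q$ & the conductor of $E$, and its trace of Frobenius at $q$,\\
$T$ & the $p$-adic Tate module of $E$,\\
$e(\ ,\ )$ & the Weil pairing, written additively,\\
$\loc_v$, $\langle\ ,\ \rangle_v$ & localisation and the local Tate pairing at $v$,\\
$\tau$ & a complex conjugation,\\
$\fp$, $\fpb$ & the primes of $K$ above $p$,\\
$\cO_m$, $K[m]$ & the order and the ring class field of conductor $m$,\\
$\Gamma$ & the Galois group of the anticyclotomic $\Z_p$-extension of $K$.
\end{tabular}

\section{Lattices and twists}\label{sec:lattices}

\subsection{Twists of an elliptic curve}
Let $E/K$ be an elliptic curve over a number field, and let $G=\Gal(L/K)$ be a finite abelian $p$-group. A $\Z[G]$-lattice $M_\Z$ defines an abelian variety $M_\Z\otimes E$ over $K$, which is a power of $E$ over $L$ \cite{MRS}. For a character $\chi$ of $G$ we write $A_\chi=\Z[\chi]\otimes E$.

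The $p$-power cyclotomic polynomials are irreducible over $\Q_p$, so every $\Z_p[G]$-lattice $M$ is of the form $M_\Z\otimes\Z_p$. We choose such an $M_\Z$ and put $A_M=M_\Z\otimes E$. For $M'\subset M$ of finite index we use $M'_\Z=M_\Z\cap M'$.

\begin{lemma}\label{lem:twists}
Let $\ell\ne p$ be a prime.
\begin{enumerate}
\item The $p$-adic Tate module of $A_M$ is $T_M=M\otimes T$. An inclusion $M'\subset M$ of finite index gives an isogeny $A_{M'}\to A_M$ with kernel $(M/M')\otimes T$.
\item There is an isogeny of degree prime to $\ell$ from $A_M$ to a product of varieties $A_\chi$, where each $\chi$ occurs in $M$.
\item One has $A_\chi(K)=(\Z[\chi]\otimes E(L))^G$. The restriction map $\Sha(A_\chi/K)\to(\Z[\chi]\otimes\Sha(E/L))^G$ has finite kernel of $p$-power order.
\item If $\ell$ is odd and $\Sha(A_M/K)$ is finite, its $\ell$-primary part has the form $C\times C$.
\end{enumerate}
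\end{lemma}

\begin{proof}
Part (1) and the first claim of (3) follow from the construction. The kernel in (3) lies in $H^1(G,A_\chi(L))$. Part (2) holds because $\Z_{(\ell)}[G]$ is a product of the principal ideal domains $\Z_{(\ell)}[\chi]$. The trace form gives $A_\chi$ a polarisation of $p$-power degree. Hence (4) follows from (2) and the antisymmetry of the Cassels--Tate pairing \cite{Flach}.
\end{proof}

\subsection{A ring with a square-zero quotient}
For the rest of the paper we fix $k\ge1$ and put $n=k+2$. Let
$$O=\Z_p[\sigma]/(1+\sigma+\dots+\sigma^{p^{2n}-1}),\qquad \xi=\frac{p^n}{\sigma-1}\in O[1/p].$$
Write $(\Z/p^k)[\varepsilon]$ for the dual numbers, so that $\varepsilon^2=0$.

\begin{lemma}\label{lem:ring}
The module $R_0=O+\Z_p\xi$ is a local ring with residue field $\F_p$. There is a ring homomorphism $R_0\to(\Z/p^k)[\varepsilon]$ with $\sigma\mapsto1$ and $\xi\mapsto\varepsilon$.
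\end{lemma}

\begin{proof}
Put $x=\sigma-1$. The defining relation of $O$ is $p^{2n}+c_1x+c_2x^2+\dots=0$, where $c_j=\binom{p^{2n}}{j+1}$. Both $c_1$ and $c_2$ are divisible by $p^{2n-1}$. Dividing the relation by $x$ and by $x^2$ gives
$$p^n\xi+c_1+c_2x+\dots=0,\qquad \xi^2+p^{-n}c_1\xi+c_2+c_3x+\dots=0.$$
The second equation and $x\xi=p^n$ show that $R_0$ is a ring with $\xi^2\in(p,x)$. So it is local with residue field $\F_p$.

Since $O/xO=\Z/p^{2n}$, an element $a\xi$ with $a\in\Z_p$ lies in $O$ exactly when $p^n\mid a$. Thus $R_0$ is the quotient of the $\Z_p$-module $O\oplus\Z_p\xi$ by the first equation. It follows that $g(x)+a\xi\mapsto g(0)+a\varepsilon$ is well defined modulo $p^k$. This map sends $x\xi$ to zero, and it sends $\xi^2$ to zero by the second equation. So it is multiplicative.
\end{proof}

\begin{definition}\label{def:R}
Let $r\geq0$, $m_0\ge0$ and $m_1\geq m_0+k$. Put
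$$R=R_0[\rho,\gamma]/(\rho^{p^r}-\sigma,\ \nu),\qquad \nu=\frac{\gamma^{p^{m_1}}-1}{\gamma^{p^{m_0}}-1}.$$
Extend the map of Lemma \ref{lem:ring} by $\rho,\gamma\mapsto1$ to a surjective ring homomorphism
$$\varpi=\varpi_0+\varpi_1\varepsilon\colon R\to(\Z/p^k)[\varepsilon].$$
For $0\le i\le k$, let $M_i=\{z\in R:\varpi_1(z)\equiv0\bmod p^i\}$.
\end{definition}

The ring $R$ is local with residue field $\F_p$, and is free of finite rank over $\Z_p$. The units $\rho$ and $\gamma$ generate a finite $p$-group. This group preserves $M_i$ and acts trivially on $R/M_i\simeq\Z/p^i$. Every character of it that occurs in $R$ is non-trivial on $\sigma$, and sends $\gamma$ to a root of unity of order greater than $p^{m_0}$.

\section{Selmer groups and Tate--Shafarevich groups}\label{sec:main}

This section proves the cyclic case of Theorem \ref{thm:intro}.

\begin{theorem}\label{thm:cyclic}
Let $p$ be a prime, $k\geq1$, and $S$ a finite set of primes containing $p$. There are an imaginary quadratic field $K$ and isogenous abelian varieties $A_0,\dots,A_k$ over $K$, of arbitrarily large dimension, such that
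$$\Sha(A_i/K)\simeq\Z/p^i\times C\times C\qquad(0\le i\le k)$$
for a finite group $C$ of order prime to $S$.
\end{theorem}

We first choose the curve and the field.

\begin{lemma}\label{lem:EK}
There are an elliptic curve $E/\Q$ and a field $K=\Q(\sqrt{-D})$ such that:
\begin{enumerate}
\item $E$ has squarefree minimal discriminant, has no rational isogeny of prime degree, and has good supersingular reduction at $p$;
\item $D\equiv7\bmod8$ is prime, and every prime dividing $Np$ splits in $K$;
\item if $p=2$, then $E$ is the curve $y^2+y=x^3-x$ of conductor $37$, and $D=7$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $y^2+y=x^3+ax+b$ with $a\equiv-1$ and $b\equiv0\bmod6$. Its discriminant is $\Delta=-64a^3-27(4b+1)^2$. It has $5$ points over $\F_2$ and $7$ points over $\F_3$, so it is supersingular at $2$ and $3$. For $p\le3$ take $(a,b)=(-1,0)$.

For $p\ge5$, fix $a\neq0$ and the class of $b$ modulo $p$ so that the reduction at $p$ is a supersingular elliptic curve. As $b$ runs through its class modulo $6p$, the discriminant is a separable quadratic polynomial with no fixed prime divisor. It therefore takes a squarefree value \cite{Ricci}.

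If a semistable curve has a rational $\ell$-isogeny, then $\ell$ divides $|E(\F_w)|$ for all good primes $w\ne\ell$ \cite[\S5.4]{Serre}. The two point counts exclude this. Finally, for odd $p$ take a prime $D\equiv-1\bmod 8Np$, and for $p=2$ note that $2$ and $37$ split in $\Q(\sqrt{-7})$.
\end{proof}

We fix $E$ and $K$ from now on. Choose a topological generator of $\Gamma$ and send it to $\gamma$. This gives a character $\Psi\colon G_K\to R^\times$. Theorem \ref{thm:cyclic} follows from the next two results.

\begin{theorem}\label{thm:p}
There are a squarefree product $c$ of primes that are inert in $K$ and lie outside $S$, an integer $r\geq0$, and a homomorphism $\theta\colon\Gal(K[c]/K)\to\langle\rho\rangle$, with the following properties.
\begin{enumerate}
\item The map $\theta$ sends the inertia group at each prime dividing $c$ onto $\langle\sigma\rangle$.
\item Let $m_0\geq 0$, let $m_1$ be sufficiently large in terms of $m_0$, and let $G_K$ act on $R$ through $\theta\Psi$. If $\Sha(A_R/K)$ is finite and $\rk A_R(K)=\dim A_R$, then $\Sha(A_{M_i}/K)[p^\infty]\simeq\Z/p^i$ for $0\le i\le k$.
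\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:ell}
Let $c$ be a squarefree product of primes inert in $K$, and let $\ell\nmid pc$ be a prime. Let $\alpha$ be a character of $\Gal(K[c]/K)$ of $p$-power order that is ramified at every prime dividing $c$. For all but finitely many finite order characters $\psi$ of $\Gamma$, the variety $A=A_{\alpha\psi}$ satisfies $\rk A(K)=\dim A$, and $\Sha(A/K)$ is finite of order prime to $\ell$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
Enlarge $S$ to contain $2$ and $3$, and take $c$, $r$, $\theta$ from Theorem \ref{thm:p}. The characters of $G_K$ occurring in $R$ have the form $\alpha\psi$. Here $\alpha$ factors through $\theta$ and is ramified at every prime dividing $c$, and $\psi$ is a character of $\Gamma$ of order greater than $p^{m_0}$.

There are finitely many such $\alpha$. So we may choose $m_0$ such that the conclusion of Theorem \ref{thm:ell} holds for all these characters and all $\ell\in S\setminus\{p\}$. Now take any sufficiently large $m_1$, and put $A_i=A_{M_i}$.

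By Lemma \ref{lem:twists}(2), $\rk A_i(K)=\dim A_i$, and $\Sha(A_i/K)$ is finite of order prime to $S\setminus\{p\}$. Its $p$-part is $\Z/p^i$ by Theorem \ref{thm:p}. Its prime-to-$p$ part is independent of $i$ and has the form $C\times C$, by Lemma \ref{lem:twists}(1) and (4). The dimension tends to infinity with $m_1$.
\end{proof}

\subsection{Setup}\label{sec:setup}
At a prime $v\mid N$ the curve has type $\mathrm I_1$. So the inertia group $I_v$ acts on $T$ through the full group $\left(\begin{smallmatrix}1&\Z_p\\0&1\end{smallmatrix}\right)$ in a suitable basis. Hence $H^1(I_v,T)$ is torsion-free for every $v\nmid p$. It follows that $T^{I_v}\to E[p^i]^{I_v}$ is surjective, and that $H^1(I_v,E[p^i])\to H^1(I_v,E[p^n])$ is injective for $i\le n$.

At $v\mid p$ the inertia group acts irreducibly on $E[p]$. Thus $H^0(F,E[p])=H^2(F,E[p])=0$ for every finite unramified extension $F/K_v$, and $H^1(K_v,E[p^n])\simeq(\Z/p^n)^2$.

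Fix a basis of $T$, and let $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

\begin{definition}
A prime $q$ is \emph{admissible} if it is inert in $K$, satisfies $q\equiv-1\bmod p^{2n}$, and has a Frobenius element $\Fr_q$ acting on $E[p^n]$ as $J$. We fix such an element. An admissible prime is \emph{passive} if $p^{2n}\mid a_q$, and \emph{active} if $p^n$ exactly divides $a_q$.
\end{definition}

On $T$ we have
\begin{equation}\label{eq:U}
\Fr_q^2-1=a_q\Fr_q-(q+1)=p^nU_q,
\end{equation}
where $U_q\equiv0\bmod p^n$ if $q$ is passive, and $U_q$ is invertible if $q$ is active.

For admissible $q$, local class field theory gives $H^1(K_q,E[p^n])=\Hom(K_q^\times,E[p^n])$. We write a class as a pair $(a,b)$, where $a$ is its value on a fixed root of unity of order $q^2-1$, and $b$ is its value on $q$. We denote the map $(a,b)\mapsto a$ by $\partial_q$. A class is unramified if $a=0$, and then $b$ is its value on $\Fr_q^2$. It is called \emph{transverse} if $b=0$.

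The element $-1$ is a $p^n$-th power in $K_q$, so the Hilbert symbol of order $p^n$ is alternating. Up to a fixed unit in the first formula, we therefore have
\begin{equation}\label{eq:local}
\langle(a,b),(a',b')\rangle_q=e(a,b')+e(a',b),\qquad \tau(a,b)=(-Ja,Jb).
\end{equation}
In particular the transverse subgroup is $\tau$-stable and is its own annihilator.

\begin{definition}
For a finite set $Q$ of admissible primes, let $H(Q)\subset H^1(K,E[p^n])$ be the group of classes that are transverse at $Q$ and unramified outside $Q\cup\{\fp,\fpb\}$. No condition is imposed at $\fp$ or $\fpb$. We call $Q$ \emph{rigid} if $\loc_\fp$ is injective on $H(Q)$.
\end{definition}

For $i\le n$ we identify $H^1(K,E[p^i])$ with $H^1(K,E[p^n])[p^i]$. By the remarks above, this identification respects the conditions of being unramified, transverse, or trivial at a prime above $p$.

We use Poitou--Tate duality in the form of \cite[Theorem 2.3.4]{MR}. For Selmer structures $\mathcal F\subset\mathcal G$, it says that the images of $\Sel_{\mathcal G}$ in $\bigoplus_v\mathcal G_v/\mathcal F_v$ and of $\Sel_{\mathcal F^*}$ in $\bigoplus_v\mathcal F_v^*/\mathcal G_v^*$ are exact annihilators. By \emph{reciprocity} we mean the vanishing of $\sum_v\langle s,s'\rangle_v$ for global classes $s,s'$.

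If $Q$ is rigid then $\loc_{\fpb}$ is also injective on $H(Q)$, by applying $\tau$. Duality then shows that
\begin{equation}\label{eq:iso}
\loc_v\colon H(Q)\xrightarrow{\ \sim\ }H^1(K_v,E[p^n])\qquad(v=\fp,\fpb).
\end{equation}

\subsection{The auxiliary primes}

\begin{proposition}\label{prop:rigid}
There is a rigid set $Q_0$ of passive primes outside $S$, and a surjection $u\colon H(Q_0)\to\Z/p^n$ with $u\circ\tau=-u$.
\end{proposition}

\begin{proof}
The root number of $E/K$ is $-1$. The $p$-parity theorem \cite[Theorem 1.4]{DD} for $E$ and its quadratic twist shows that the $p^\infty$-Selmer corank of $E/K$ is odd. Since $E(K)[p]=0$, the Cassels pairing shows that $\dim\Sel_p(E/K)$ is odd.

\underline{Case $p$ odd.} Let $Z(Q)\subset F(Q)\subset H(Q)[p]$ consist of the classes that are trivial, respectively in the Kummer image, at both primes above $p$. Thus $F(\emptyset)=\Sel_p(E/K)$. Superscripts $\pm$ denote eigenspaces for $\tau$.

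For admissible $q\notin Q$, each of $H^1(K_q,E[p])^\pm$ is a hyperbolic plane by \eqref{eq:local}. Its two isotropic lines are the unramified and the transverse line. If we drop the condition at $q$ from $F(Q)^\pm$, the image of the resulting group in this plane is an isotropic line, by duality. So adding $q$ to $Q$ changes each of $\dim F(Q)^\pm$ by exactly one. Hence $\dim F(Q)$ is always odd.

Duality also shows that the image of $H(Q)[p]$ in $H^1(K_\fp,E[p])\oplus H^1(K_{\fpb},E[p])$ is its own annihilator. Since $\tau$ exchanges the summands, each of $l^\pm=\loc_\fp(H(Q)[p]^\pm)$ is a line. In particular both eigenspaces of $H(Q)[p]$ are non-zero.

Suppose that $Z(Q)\ne0$. Then there is a surjection $f\colon H(Q)[p]\to E[p]$ with $f\tau=Jf$ that is non-zero on $Z(Q)$. By Lemma \ref{lem:cheb} there is a passive prime $q\notin Q\cup S$ with $\loc_q=(0,f)$ on $H(Q)[p]$. Reciprocity with $H(Q)[p]$ shows that every class in $Z(Q\cup\{q\})$ is unramified at $q$. Therefore $Z(Q\cup\{q\})=Z(Q)\cap\ker f$, which is smaller than $Z(Q)$.

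After finitely many steps we reach $Q_0$ with $Z(Q_0)=0$. As $\dim F(Q_0)$ is odd, exactly one of $l^+$, $l^-$ is the Kummer line. So $l^+\ne l^-$, and $Q_0$ is rigid. By \eqref{eq:iso}, $H(Q_0)^-$ is free of rank one over $\Z/p^n$, and we let $u$ be the projection onto it.

\underline{Case $p=2$.} We show that $Q_0=\emptyset$ works. A $2$-descent shows that $\Sel_2(E/\Q)$ has order $2$ and is generated by $P=(0,0)$; see \cite{Cremona}.

A $\tau$-invariant class in $\Sel_2(E/K)$ comes from some $s\in H^1(\Q,E[2])$. This class satisfies the Selmer condition at all primes that are split or inert in $K$. It does so at $7$ too, since $|E(\F_7)|=9$ gives $H^1(\Q_7,E[2])=0$. By reciprocity, $s$ is orthogonal to $P$ at infinity. The point $P$ is not on the identity component of $E(\mathbb R)$, so it spans the real Kummer image, which is its own annihilator. Hence $s\in\Sel_2(E/\Q)$.

The involution $\tau$ therefore has a one-dimensional fixed space on $\Sel_2(E/K)$, so this group has dimension at most $2$. Its dimension is odd, so it is generated by $P$.

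The point $5P=(1/4,-5/8)$ lies in the first step of the formal group filtration of $E(\Q_2)$ but not in the second. As $|E(\F_2)|=5$, it follows that $P\notin2E(\Q_2)$. So $P$ spans the Kummer line at $\fp$ and at $\fpb$.

Let $s\in H(\emptyset)[2]$ be trivial at $\fp$. Reciprocity with $P$ shows that $s$ lies in the Kummer line at $\fpb$. Thus $s\in\Sel_2(E/K)$, and so $s=0$. This proves rigidity. The map $u(s)=\langle s,P\rangle_\fp$ is surjective by \eqref{eq:iso}, and $u(\tau s)=\langle s,P\rangle_{\fpb}=-u(s)$ by reciprocity.
\end{proof}

We now add two more primes. The set stays rigid, but a cyclic group appears when the condition at the second prime is dropped.

\begin{proposition}\label{prop:two}
There are a passive prime $q_1$ and an active prime $q_2$, both outside $S\cup Q_0$, such that $Q=Q_0\cup\{q_1,q_2\}$ has the following properties.
\begin{enumerate}
\item The set $Q$ is rigid.
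\item Let $X\subset H^1(K,E[p^n])$ consist of the classes that are trivial at $\fp$ and $\fpb$ and satisfy the conditions defining $H(Q)$ away from $q_2$. Then $X\simeq\Z/p^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $H=H(Q_0)$. For admissible $q\notin Q_0$, let $H^q$ be obtained from $H$ by dropping the condition at $q$, and let $\cC(q)\subset H^q$ be the kernel of $\loc_\fp$. By rigidity and duality, $\partial_q\colon\cC(q)\to E[p^n]$ is an isomorphism.

Use Lemma \ref{lem:cheb} to choose a passive prime $q_1$ with $\loc_{q_1}=(0,f)$ on $H$, where $f=(u,-u)\colon H\to E[p^n]$. Put $\cC_1=\cC(q_1)$, and let $\cC_1^0\subset\cC_1$ be the kernel of $\loc_{\fpb}$. By duality $\partial_{q_1}$ identifies $\cC_1^0$ with the annihilator of $f(H)$. So $\cC_1^0\simeq\Z/p^n$.

The map $f'=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)\partial_{q_1}\colon H^{q_1}\to E[p^n]$ satisfies $f'\tau=Jf'$ by \eqref{eq:local}. Choose an active prime $q_2$ with $\loc_{q_2}=(0,f')$ on $H^{q_1}$. Then $\loc_{q_2}$ kills $H$, and maps each of $\cC_1$ and $\tau\cC_1$ isomorphically onto the unramified subgroup. We establish three properties of $\cC_2=\cC(q_2)$.

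(a) \emph{Every class in $\cC_2$ is trivial at $\fpb$.} When such a class is paired with $H$, only $\fpb$ can contribute. The claim follows from reciprocity and \eqref{eq:iso}. In particular $\cC_2$ is $\tau$-stable.

(b) \emph{Every class in $\cC_2[p]$ is transverse at $q_2$.} The group $\loc_{q_2}\cC_2$ is the graph $\{(a,\beta a)\}$ of an endomorphism $\beta$ of $E[p^n]$. It is isotropic by reciprocity, so \eqref{eq:local} gives $e(a,\beta a')=e(\beta a,a')$. Thus $\beta$ equals its adjugate, and $2\beta=\Tr\beta$ is a scalar. Stability under $\tau$ gives $\beta J=-J\beta$, so $4\beta=0$. Since $n\ge3$, the map $\beta$ kills $E[p]$.

(c) \emph{The map $\loc_{q_1}$ is an isomorphism from $\cC_2$ onto the unramified subgroup.} Let $s\in\cC_2$ be trivial at $q_1$. When $s$ is paired with $\tau\cC_1$, only $q_2$ can contribute. Hence $\partial_{q_2}s=0$, and so $s=0$. The two groups have the same order.

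A class that is trivial at $\fp$ and satisfies the conditions defining $H$ away from $q_1,q_2$ is uniquely a sum $s_1+s_2$ with $s_j\in\cC_j$.

Suppose that such a class lies in $H(Q)[p]$. Then $s_1$ and $s_2$ are killed by $p$. By (b), $s_1$ is both transverse and unramified at $q_2$, so $s_1=0$. Then $s_2$ is both transverse and unramified at $q_1$, so $s_2=0$ by (c). This proves (1).

By (a), $s_1+s_2$ is trivial at $\fpb$ exactly when $s_1\in\cC_1^0$. By (c), for each $s_1$ there is a unique $s_2$ such that $s_1+s_2$ is transverse at $q_1$. Hence $X\simeq\cC_1^0$, which proves (2).
\end{proof}

Let $c$ be the product of the primes in $Q$, and let $p^r$ be the $p$-part of the class number of $K$. The group $\Gal(K[c]/K[1])$ is the direct product of the inertia groups at the primes $q\in Q$, which are cyclic of order $q+1$. Choose a character of it that has order $p^{2n}$ on each factor. Extend this to a character of $\Gal(K[c]/K)$ of $p$-power order. Its order divides $p^{2n+r}$, so we may view it as a homomorphism $\theta$ to $\langle\rho\rangle$. It satisfies Theorem \ref{thm:p}(1). From now on $G_K$ acts on $R$ through $\theta\Psi$.

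\subsection{Local conditions}
For $1\le i\le k$, the maps $\varpi_0$ and $\varpi_1$ induce $G_K$-equivariant surjections $T_R\to E[p^i]$.

\begin{lemma}\label{lem:away}
Let $v\nmid p$ and $j\in\{0,1\}$. The image of $\varpi_j\colon H^1(K_v,T_R)\to H^1(K_v,E[p^i])$ is
\begin{enumerate}
\item the unramified subgroup, if $v\notin Q$;
\item the transverse subgroup, if $v\in Q$ and $(v,j)\ne(q_2,1)$;
\item the whole group, if $(v,j)=(q_2,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $H^1(K_v,T_R)\simeq A_R(K_v)[p^\infty]$ is finite. If $v\notin Q$, then $H^1(I_v,T_R)=R\otimes H^1(I_v,T)$ is torsion-free, so every class is unramified. Part (1) follows because $R\otimes T^{I_v}\to E[p^i]^{I_v}$ is surjective.

Let $v=q\in Q$. Let $\Phi\in G_{K_q}$ be a Frobenius element that corresponds to $q\in K_q^\times$. Ring class characters are trivial on $\Q_q^\times$, so $\Phi$ acts trivially on $R$, and it acts as $\Fr_q^2$ on $T$. Let $\iota$ be a generator of the $p$-part of tame inertia that acts on $R$ as $\sigma$.

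A cocycle is determined by its values $a$ on $\iota$ and $b$ on $\Phi$. The only constraint comes from $\Phi\iota=\iota^{q^2}\Phi$, and reads
$$b+\Fr_q^2a=(1+\sigma+\dots+\sigma^{q^2-1})a+\sigma^{q^2}b=a+\sigma b.$$
Here we used $q^2\equiv1\bmod p^{2n}$. By \eqref{eq:U}, this says that $a\in T_R$ is arbitrary and $b=\xi U_qa$.

If $\varpi(a)=a_0+a_1\varepsilon$, then $\varpi(b)=U_qa_0\varepsilon$. So the image under $\varpi_0$ consists of the pairs $(a_0,0)$, and the image under $\varpi_1$ consists of the pairs $(a_1,U_qa_0)$. This gives (2) and (3).
\end{proof}

At the primes above $p$ we use the absence of universal norms. If an elliptic curve over a $p$-adic field $F$ has good supersingular reduction, and $F_\infty=\bigcup F_m$ is a ramified $\Z_p$-extension, then $H^1(F_\infty,E)[p^\infty]=0$ by Coates and Greenberg \cite{CG}. By Tate duality, the inverse limit under norms of the $p$-adic completions of the groups $E(F_m)$ is zero.

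We write $H^1_f$ for the Kummer image of the completed group of local points. It is the preimage of the Bloch--Kato subspace \cite[Example 3.11]{BK}, so it is functorial in the Tate module and has torsion-free cokernel.

\begin{lemma}\label{lem:atp}
If $m_1$ is sufficiently large in terms of $m_0$, then $\varpi$ kills $H^1_f(K_v,T_R)$ for $v=\fp,\fpb$.
\end{lemma}

\begin{proof}
Let $F/K_v$ be a finite unramified extension on which $\theta$ is trivial. Restriction to $F$ is injective on $H^1(K_v,E[p^k])$. Put $\Lambda=\Z_p[[\Gamma]]$ and $\omega_m=\gamma^{p^m}-1$. Over $F$, the lattice $R$ is a direct sum of copies of $\Lambda/\nu$, and $\varpi$ is a multiple of the augmentation on each copy. So it suffices to show that $H^1_f(F,T\otimes\Lambda/\nu)$ maps to zero in $H^1(F,E[p^k])$.

Let $\mathbf H=H^1(F,T\otimes\Lambda)$. Since $H^0(F,E[p])=H^2(F,E[p])=0$, this compact module has no $\omega_{m_0}$-torsion and surjects onto $H^1(F,T\otimes\Lambda/\nu)$. Let $\mathbf H_{m_1}\subset\mathbf H$ be the preimage of $H^1_f$. These closed subgroups decrease as $m_1$ grows.

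Suppose that $z$ lies in all of them. Multiplication by $\omega_{m_0}$ maps $\Lambda/\nu$ to $\Lambda/\omega_{m_1}$. So $\omega_{m_0}z$ maps into $H^1_f(F,T\otimes\Lambda/\omega_{m_1})$ for all $m_1$. By Shapiro's lemma it is given by finitely many norm-compatible sequences of points in a ramified $\Z_p$-extension of $F$. Hence $\omega_{m_0}z=0$, and so $z=0$.

By compactness, $\mathbf H_{m_1}$ eventually lies in the open kernel of $\mathbf H\to H^1(F,E[p^k])$.
\end{proof}

\subsection{The $p$-primary part}

\begin{proof}[Proof of Theorem \ref{thm:p}]
It remains to prove (2). Take $m_1$ as in Lemma \ref{lem:atp}, and put $d=\dim A_R$. Let $\Sigma$ be the set of primes of $K$ dividing $Npc$, and $G_\Sigma$ the Galois group of the maximal extension of $K$ unramified outside $\Sigma$. Put
$$\cH=H^1(G_\Sigma,T_R),\qquad W=\Hom(T_R,\mu_{p^\infty})=A_R^\vee[p^\infty].$$
For $v\mid p$, the functor $M\mapsto H^1(K_v,M\otimes T)$ is exact on finitely generated $R$-modules, by \S\ref{sec:setup}.

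\emph{Step 1: the maps $\loc_v\colon\cH\to H^1(K_v,T_R)$ are isomorphisms for $v=\fp,\fpb$.}
We claim that a class in $H^1(G_\Sigma,W)$ that is trivial on $\Sigma\setminus\{\fp\}$ is zero. If not, there is a non-zero such class killed by the maximal ideal $\mathfrak m$ of $R$. No subquotient of $W$ has non-zero invariants. So this class comes from a class $s$ with values in $W[\mathfrak m]=E[p]$ \cite[Lemma 3.5.3]{MR}.

At each $v\in\Sigma\setminus\{\fp\}$, the class $s$ is orthogonal to the image of $H^1(K_v,T_R)$ under $\varpi_0$ modulo $p$. At $\fpb$ this image is everything, and at the other primes it is given by Lemma \ref{lem:away}. So $s$ lies in $H(Q)$ and is trivial at $\fpb$. Rigidity gives $s=0$, which proves the claim.

By Poitou--Tate duality, $\loc_\fp$ is surjective and $H^2(G_\Sigma,T_R)$ embeds in the finite group $\bigoplus_{v\in\Sigma}H^2(K_v,T_R)$. The Euler characteristic formulae now show that $\cH$ and $H^1(K_\fp,T_R)$ both have rank $2d$. As $\cH$ is torsion-free, $\loc_\fp$ is an isomorphism. The same argument applies to $\fpb$.

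\emph{Step 2: $\Sha(A_R/K)[p^\infty]=0$.}
For $v\mid p$, the preimage of $H^1_f(K_v,T_R)$ in $\cH$ is saturated of rank $d$. It contains $A_R(K)\otimes\Z_p$, which has rank $d$ by assumption. So the two preimages are the same submodule $Y$.

By duality and the claim in Step 1, the Pontryagin dual of $\Sel_{p^\infty}(A_R^\vee/K)$ is the cokernel of
$$\cH\to\bigoplus_{v\mid p}H^1(K_v,T_R)/H^1_f(K_v,T_R)\simeq\cH/Y\oplus\cH/Y.$$
This is the diagonal map, so its cokernel is torsion-free. Thus the Selmer group is divisible, and its finite quotient $\Sha(A_R^\vee/K)[p^\infty]$ is zero. Cassels--Tate duality gives the same for $A_R$.

\emph{Step 3: descent along $\phi\colon A_{M_i}\to A_R$, for $i\geq1$.}
The kernel of $\phi$ is $E[p^i]$. Its connecting maps are the Kummer maps for $T_R$ followed by $\varpi_1$. Lemmas \ref{lem:away} and \ref{lem:atp} therefore identify the $\phi$-Selmer group with $X[p^i]$. By Proposition \ref{prop:two} this is $\Z/p^i$.

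By Step 2, the group $\Sha(A_{M_i}/K)[p^\infty]$ is killed by $\phi$. So it is the quotient of $X[p^i]$ by the image of $A_R(K)$.

Let $\mathfrak a=\ker\varpi$. Lemma \ref{lem:atp} and exactness give $H^1_f(K_\fp,T_R)\subset\mathfrak aH^1(K_\fp,T_R)$. By Step 1 this means that $Y\subset\mathfrak a\cH$. Hence $\varpi$ kills the Kummer image of $A_R(K)$, and $\Sha(A_{M_i}/K)[p^\infty]\simeq\Z/p^i$.
\end{proof}

\subsection{The primes different from $p$}\label{sec:ell}
The curve $E$ is alone in its isogeny class. So there is an optimal modular parametrisation $\pi\colon X_0(N)\to E$ with $\pi(\infty)=0$. Fix an ideal of $K$ of norm $N$. For $m$ prime to $ND$, let $x_m\in X_0(N)(K[m])$ be the usual Heegner point of conductor $m$, and put $y_m=\pi(x_m)$.

Let $\ell\ne p$. We view characters of $p$-power order as taking values in $\Fl$, by fixing a prime of $\Q(\mu_{p^\infty})$ above $\ell$. If such a character $\chi$ factors through $\Gal(K[m]/K)$ and cuts out $L$, put
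$$y=\Tr_{K[m]/L}y_m,\qquad y_{\chi,m}=\sum_{\delta\in\Gal(L/K)}\chi(\delta)\,\delta y\in E(L)\otimes\Fl.$$

\begin{proposition}\label{prop:koly}
If $\chi^2\ne1$ and $y_{\chi,m}\ne0$, then the $\chi$-eigenspace of $\Sha(E/L)[\ell]\otimes\Fl$ is zero.
\end{proposition}

\begin{proof}
We identify points with their Kummer classes. The class $z=\tau y_{\chi,m}$ is a non-zero element of the $\chi$-eigenspace of $\Sel_\ell(E/L)\otimes\Fl$. We show that it spans this eigenspace.

Let $h\in G_{L(E[\ell])}$. Choose a prime $w\nmid NDm\ell$ with a Frobenius element $g$ that agrees with $\tau h$ on the field cut out by $L$, $E[\ell]$ and $\Sel_\ell(E/L)$. Then $w$ is inert in $K$, and $\ell$ divides $w+1$ and $a_w$. The prime of $K$ above $w$ splits completely in $K[m]$.

Let $\iota$ be an inertia element at $w$ that generates $\Gal(K[mw]/K[m])$, and put $P_w=\sum_{j=1}^wj\iota^jy_{mw}$. The trace and congruence relations \cite[\S3]{Gross}, \cite[\S4]{Nek} give
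$$(\iota-1)P_w=(w+1)y_{mw}-a_wy_m,$$
and show that $y_{mw}$ reduces to the Frobenius image of $y_m$ at every prime above $w$.

By Lemma \ref{lem:image}, $E(K[mw])[\ell]=0$. So $P_w$ defines Kolyvagin's class $\kappa\in H^1(K[m],E[\ell])$, with cocycle
$$t\mapsto(t-1)\frac{P_w}{\ell}-\frac{(t-1)P_w}{\ell}.$$
The last term is the unique division point in $E(K[mw])$.

The image of $\kappa$ in $H^1(K[m],E)$ is split by $K[mw]$, which is unramified away from $w$. All component groups of $E$ over $K[m]$ are trivial. Hence $\kappa$ satisfies the Selmer conditions away from $w$ \cite[Proposition I.3.8]{Milne}.

Reducing the cocycle modulo the chosen prime above $w$ gives
$$\kappa(\iota)=\frac{a_w-(w+1)g}{\ell}\,y_m=g\,(g^2-1)\frac{y_m}{\ell}=g\cdot y_m(g^2).$$
The same identity holds for the conjugates of $\kappa$ and $y_m$ under $\Gal(K[m]/K)$. This calculation is valid for $\ell=2$.

Now apply reciprocity to $s\in\Sel_\ell(E/L)$ and the corestriction of $\kappa$ to $L$. We obtain
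$$\sum_{\delta\in\Gal(L/K)}e\big((\delta s)(g^2),\,g\cdot(\delta y)(g^2)\big)=0.$$
Extend scalars, and take $s$ in the $\chi$-eigenspace. Since $g\cdot y_{\chi,m}(g^2)=z(g^2)$, the relation becomes $e(s(g^2),z(g^2))=0$. In terms of $h$, this is
\begin{equation}\label{eq:quad}
e\big(s(h)+\tau\cdot(\tau s)(h),\ z(h)+\tau\cdot(\tau z)(h)\big)=0.
\end{equation}

Suppose that $s$ and $z$ are independent. Then so are $s,z,\tau s,\tau z$, because $\chi\ne\chi^{-1}$. By Lemma \ref{lem:image}, their joint values on $G_{L(E[\ell])}$ form an additive subgroup that spans $(E[\ell]\otimes\Fl)^4$. A quadratic form that vanishes on a spanning additive subgroup is zero, in any characteristic. This contradicts \eqref{eq:quad}.
\end{proof}

For finiteness we use a special case of a theorem of Nekov\'a\v r \cite[Theorem 3.2]{Nek}. Suppose that $E$ has no complex multiplication, and that $\sum_\delta\chi(\delta)\otimes\delta y\in\Z[\chi]\otimes E(L)$ is not torsion. Then $(\Z[\chi]\otimes E(L))^{\Gal(L/K)}$ has rank one over $\Z[\chi]$, and $(\Z[\chi]\otimes\Sha(E/L))^{\Gal(L/K)}$ is finite.

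\begin{proof}[Proof of Theorem \ref{thm:ell}]
Apply Proposition \ref{prop:nonvan} to the finitely many Galois conjugates of $\alpha$. If $\psi$ has large order, then every Galois conjugate of $\chi=\alpha\psi$ satisfies the hypotheses of Proposition \ref{prop:koly}. By Lemma \ref{lem:twists}(3), $\Sha(A_\chi/K)[\ell]=0$.

Since $E(L)[\ell]=0$, an element of $\Z[\chi]\otimes E(L)$ with non-zero image in $E(L)\otimes\Fl$ is not torsion. The curve $E$ is semistable, so it has no complex multiplication. Nekov\'a\v r's theorem and Lemma \ref{lem:twists}(3) give the rank and the finiteness.
\end{proof}

\section{Applications}\label{sec:app}

We deduce Theorem \ref{thm:intro} in a stronger form, in which all subgroups of $B$ occur in one isogeny class.

\begin{theorem}\label{thm:general}
Let $B$ be a finite abelian group, and let $S$ be a finite set of primes containing those that divide $|B|$. There are an isogeny class of abelian varieties over $\Q$, of arbitrarily large dimension, and a finite abelian group $C$ of order prime to $S$, with the following property. For every subgroup $B'\subset B$, the class contains a variety $A$ with
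$$\Sha(A/\Q)\simeq B'\times C\times C.$$
\end{theorem}

\begin{proof}
After enlarging $B$ and $S$ we may assume that $B\ne0$. Write $B=\prod_j\Z/p_j^{k_j}$. Every subgroup is isomorphic to $\prod_j\Z/p_j^{i_j}$ for some $0\le i_j\le k_j$.

Apply Theorem \ref{thm:cyclic} to each triple $(p_j,k_j,S)$, obtaining varieties $A_{j,i}$ over fields $K_j$. Put
$$A=\prod_j\operatorname{Res}_{K_j/\Q}A_{j,i_j}.$$
The isogeny class of $A$ does not depend on the $i_j$. By Shapiro's lemma, $\Sha(A/\Q)\simeq\prod_j\Sha(A_{j,i_j}/K_j)$.
\end{proof}

Taking $B$ cyclic gives the following strengthening of Konstantinou's theorem \cite{Kon}.

\begin{corollary}
For all positive integers $m$ and $t$, there is an abelian variety $A/\Q$ whose Tate--Shafarevich group is finite of order $mb^2$, where $b$ is an integer with no prime factor less than $t$.
\end{corollary}

\appendix
\section{Galois images and choice of primes}\label{app:cheb}

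We keep $E$ and $K$ as in Lemma \ref{lem:EK}.

\begin{lemma}\label{lem:image}
\begin{enumerate}
\item Let $\ell$ be a prime, and let $L/\Q$ be a finite Galois extension unramified at the primes dividing $N$. The image of $G_L$ on $E[\ell]$ contains $\SL_2(\F_\ell)$. For a finite subgroup $H\subset H^1(L,E[\ell])$, the evaluation map $G_{L(E[\ell])}\to\Hom(H,E[\ell])$ is surjective.
\item The map $G_K\to\GL(T)$ is surjective. For a finite subgroup $H\subset H^1(K,E[p^n])$ of classes unramified above $N$, the evaluation map $G_{K(E[p^{2n}])}\to\Hom(H,E[p^n])$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The inertia groups above a prime dividing $N$ lie in $G_L$. The Tate parameter has valuation one, so each of them contains an element acting as a transvection on $E[\ell]$. This holds also when the prime is $\ell$. As $E[\ell]$ is irreducible, two of these transvections have different fixed lines, and so they generate $\SL_2(\F_\ell)$.

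The image of $G_L$ has a normal subgroup of order prime to $\ell$ with no invariants: take $\{\pm1\}$ if $\ell$ is odd, and the subgroup of order $3$ if $\ell=2$. So restriction to $L(E[\ell])$ is injective on $H$.

The image of the evaluation map is a submodule of a direct sum of copies of the absolutely irreducible module $E[\ell]$. If it were proper, it would be killed by evaluation at some non-zero element of $H$. This contradicts injectivity.

(2) In a suitable basis, two inertia groups above $N$ map onto the upper and lower unipotent subgroups of $\SL_2(\Z_p)$. These generate $\SL_2(\Z_p)$. The determinant is surjective because $p$ is unramified in $K$.

Suppose that $s\in H[p]\subset H^1(K,E[p])$ is inflated from $\GL_2(\Z/p^{2n})$. It defines an affine action of this group on $E[p]$. Since $s$ is unramified above $N$, each of the two unipotent subgroups fixes an affine line pointwise. These lines are not parallel, so they meet. Hence $s$ is trivial on $\SL_2(\Z/p^{2n})$, and $s=0$ by inflation and restriction.

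As in (1), the evaluation map surjects onto $\Hom(H[p],E[p])$. This is $\Hom(H,E[p^n])$ modulo $p$, so Nakayama's lemma finishes the proof.
\end{proof}

\begin{lemma}\label{lem:cheb}
Let $H\subset H^1(K,E[p^n])$ be a finite $\tau$-stable group of classes unramified above $N$. Let $f\colon H\to E[p^n]$ be a homomorphism with $f\tau=Jf$. There are infinitely many passive primes $q$, and infinitely many active primes $q$, with $\loc_q=(0,f)$ on $H$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:image}(2), there is $g\in G_\Q\setminus G_K$ that acts on $T$ as $J$ in the passive case, or as $\left(\begin{smallmatrix}p^n&1\\1&0\end{smallmatrix}\right)$ in the active case.

The map $f_0(s)=s(g^2)$ satisfies $f_0\tau=Jf_0$. So $(f-f_0)(s)=(\lambda(s),\lambda(\tau s))$ for some homomorphism $\lambda\colon H\to\Z/p^n$. Choose $h\in G_{K(E[p^{2n}])}$ with $s(h)=(\lambda(s),0)$ for all $s\in H$. Then
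$$s((gh)^2)=s(g^2)+J\cdot(\tau s)(h)+s(h)=f(s).$$
By the Chebotarev density theorem, infinitely many primes have Frobenius $gh$ in the finite Galois extension cut out by $K$, $E[p^{2n}]$ and $H$. These primes have the required properties.
\end{proof}

\section{Heegner points modulo $\ell$}\label{app:heeg}

Let $c$, $\alpha$ and $\ell$ be as in Theorem \ref{thm:ell}. We use the notation of \S\ref{sec:ell}.

\begin{proposition}\label{prop:nonvan}
For all but finitely many finite order characters $\psi$ of $\Gamma$, there is an $m$ such that $\chi=\alpha\psi$ factors through $\Gal(K[cp^m]/K)$ and $y_{\chi,cp^m}\ne0$.
\end{proposition}

\subsection{Supersingular reduction}
Fix a prime $v\nmid c\ell$ that is inert in $K$ and satisfies $E[\ell]\subset E(\F_{v^2})$. Let $\cB$ be the quaternion algebra over $\Q$ ramified at $v$ and $\infty$. A hat denotes finite adelisation, and a superscript $(p)$ omits the component at $p$.

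The endomorphism ring of the reduction of $x_c$ at a prime above $v$ is an Eichler order $\cR\subset\cB$ of level $N$. It comes with an embedding $K\subset\cB$ such that $K\cap\cR=\cO_c$. Identify $\cR_p$ with $M_2(\Z_p)$ so that $K_p$ is diagonal, and put
$$\mathbf u(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix}\in\cB_p^\times,\qquad \mathbf u_m=\mathbf u(p^{-m}).$$

By Deuring's theory, the supersingular points of $X_0(N)$ in characteristic $v$ are identified with $\cB^\times\backslash\hat\cB^\times/\hat\cR^\times$. The Galois conjugates of $x_{cp^m}$ over $K$ reduce to the points $t\mathbf u_m$ with $t\in\hat K^\times$. With a suitable normalisation of the reciprocity map, the Galois action is multiplication on $t$; see \cite{Cornut} and \cite[\S3]{CV}.

We use two published results.

\begin{theorem}[{Cornut--Vatsal \cite[Corollary 2.10]{CV}}]\label{thm:CV}
Let $U\subset\hat\cR^\times$ be an open subgroup, and let $t_1,\dots,t_d\in\hat K^\times$ be distinct modulo $K^\times\hat\Q^\times\hat K^{(p)\times}$. For all large $m$ the following holds. Let $a_0\in\hat K^\times$, and let $b_j\in\hat\cB^\times$ satisfy $\Nrd(b_j)\in\Q_{>0}\Nrd(t_ja_0)$. Then there is $a\in\hat K^\times$ with $t_ja\mathbf u_m\in\cB^\times b_jU$ for every $j$.
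\end{theorem}

\begin{theorem}[{Ihara \cite{Ihara}}]\label{thm:ihara}
Give the connected modular curve $X(N)$ its model over $\F_{v^2}$ in which the supersingular points are rational. It has no non-trivial connected \'etale cover in which all supersingular points split completely.
\end{theorem}

Let $\cA$ be the space of functions $F\colon\cB^\times\backslash\hat\cB^\times/\hat\Q^\times\to\Fl$ that are right invariant under an open subgroup and satisfy $T_wF=a_wF$ for almost all primes $w$. Here $T_w$ is the Hecke operator. This space is stable under right translation.

A homomorphism $\lambda\colon E(\F_{v^2})\to\F_\ell$ gives a function $F_0=\lambda\circ\pi$ on the supersingular points, and $F_0\in\cA$.

\begin{lemma}
One can choose $\lambda$ so that $F_0\neq0$.
\end{lemma}

\begin{proof}
Otherwise $\pi$ maps every supersingular point into $\ell E(\F_{v^2})$. These points then split completely in the pullback of the cover $[\ell]\colon E\to E$. By Theorem \ref{thm:ihara}, this cover becomes trivial over $X(N)$.

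So $E[\ell]\subset J_0(N)$ lies in the kernel of the map to the Jacobian of $X(N)$. This holds in characteristic $v$, and hence in characteristic zero, because $v\nmid N\ell$. The $\ell$-torsion of that kernel embeds in $\Hom(\Delta,\mu_\ell)$, where $\Delta$ is the covering group of $X(N)\to X_0(N)$. It is therefore rational over $\Q(\mu_{N\ell})$. This contradicts Lemma \ref{lem:image}(1).
\end{proof}

We fix such a function $F_0$.

\subsection{Non-vanishing of local sums}
Let $\hat\cB^+$ be the subgroup of index two in $\hat\cB^\times$ on which the reduced norm lies in $\Q_{>0}\Nrd(\hat K^\times)$.

\begin{lemma}\label{lem:eis}
Let $F\in\cA$. Suppose that, for $g\in\hat\cB^+$, the value $F(g)$ depends only on the class of $\Nrd(g)$ modulo $\Q_{>0}$. Then $F=0$. In particular $F=0$ if $F$ is right invariant under $\SL_2(\Q_w)$ for some prime $w\ne v$.
\end{lemma}

\begin{proof}
There is a modulus $M$, divisible by $D\ell$, such that $T_wF=(w+1)F=2F$ on $\hat\cB^+$ for almost all primes $w\equiv1\bmod M$. The commutator subgroup of $\SL_2(\F_\ell)$ contains an element whose trace is not $2$. So by Lemma \ref{lem:image}(1), infinitely many of these primes have $a_w\not\equiv2\bmod\ell$. Hence $F$ vanishes on $\hat\cB^+$.

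The same lemma gives infinitely many inert primes $w$ with $a_w\not\equiv0\bmod\ell$. For these primes, $T_w$ exchanges $\hat\cB^+$ and its complement. So $F=0$. The last claim follows from strong approximation.
\end{proof}

\begin{lemma}\label{lem:sums}
Let $F\in\cA$ be non-zero and right invariant under $\cR_w^\times$. In each of the following cases, the stated function of $g$ is a non-zero element of $\cA$.
\begin{enumerate}
\item For $w\mid c$, the sum $\sum_t\alpha(t)F(gt)$ over $t\in\cO_{K,w}^\times/\cO_{c,w}^\times$.
\item For $w=D$, the sum $F(g)+\alpha(t)F(gt)$, where $t=\sqrt{-D}\in K_D^\times$.
\item For $w=p$, the sum $\sum_{j\bmod p^\mu}\zeta^jF(g\,\mathbf u(j/p^\mu))$, where $\zeta\in\Fl$ has order $p^\mu>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $o$ be the vertex of the Bruhat--Tits tree at $w$ that is fixed by $\cR_w^\times$. For a vertex $x=ho$, put $F_x(g)=F(gh)$. Linear relations between the $F_x$ are preserved by the action of $\GL_2(\Q_w)$ on the tree.

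Suppose that $F_x=F_{x'}$ for two vertices at distance two. Then this holds for all such pairs, so $F$ is invariant under $\SL_2(\Q_w)$. This contradicts Lemma \ref{lem:eis}. In each case we show that vanishing of the sum gives such a pair.

(1) The vertices $to$ are the $w+1$ neighbours of the vertex fixed by $K_w^\times$. Since $\alpha$ is ramified at $w$, we can identify them with $\mathbb P^1(\F_w)$ so that the coefficient function is non-constant on $\F_w$. As $w\ne\ell$, it has a non-zero Fourier coefficient at a non-trivial additive character.

Averaging the translates of the relation gives $\sum_{x\in\F_w}\eta(x)F_x=0$ for one non-trivial additive character $\eta$. Dilations give this for all non-trivial $\eta$. So $F_x$ is independent of $x\in\F_w$.

(2) The vertices $o$ and $to$ are adjacent. The relation gives $F_x=-\alpha(t)F_{x'}$ for every ordered pair of adjacent vertices. So all neighbours of $o$ give the same function.

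(3) Conjugating by diagonal matrices in $\GL_2(\Z_p)$ gives the relation for every $\zeta$ of order $p^\mu$. By Fourier inversion, $F$ is invariant under $\mathbf u(1/p)$. This element moves $o$ by distance two.
\end{proof}

\subsection{Proof of Proposition \ref{prop:nonvan}}
Let
$$G=\Gal(K[cp^\infty]/K)=\hat K^\times/K^\times\hat\Q^\times\hat\cO_c^{(p)\times}.$$
The matrices $\operatorname{diag}(z,1)\in K_p^\times$ embed $\Z_p^\times$ as an open subgroup of $G$. Put $U_m=1+p^m\Z_p$, so that $G/U_m=\Gal(K[cp^m]/K)$. The torsion subgroup $G_0$ of $G$ is finite, and $G/G_0=\Gamma$.

Let $G_1$ be the intersection of $G_0$ with the image of $\hat K^{(p)\times}$. Suppose that $t\in\hat K^{(p)\times}$ is trivial in $G$. Looking at the $p$-component, and using $K\cap\Q_p=\Q$ inside $K_p$, shows that $t\in\hat\Q^\times\hat\cO_c^{(p)\times}$. It follows that
$$G_1=\prod_{w\mid c}\cO_{K,w}^\times/\cO_{c,w}^\times\ \times\ K_D^\times/\Q_D^\times\cO_{K,D}^\times.$$
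Choose $t_1=1,t_2,\dots,t_d\in\hat K^\times$ representing $G_0/G_1$. They satisfy the hypothesis of Theorem \ref{thm:CV}.

Let $\F\subset\Fl$ be generated by the values of $\alpha$ and the $p^2$-th roots of unity, and let $p^\mu$ be the $p$-part of $|\F^\times|$. For $\zeta\in\F$ of order $p^\mu$, apply the operations of Lemma \ref{lem:sums} to $F_0$, successively at all primes dividing $cDp$. This gives a non-zero function $F_\zeta\in\cA$. There are finitely many of these functions, so they are invariant under a common open subgroup $U$.

If $\psi$ has large order, its kernel in $G$ is $G_0U_m$ for some large $m$. Suppose that $y_{\chi,cp^m}=0$. We apply an element of $G$, reduce at the prime above $v$, and apply $\lambda$. This gives
$$\sum_{t\in G/U_m}\chi(t)F_0(ta\mathbf u_m)=0\qquad\text{for all }a\in\hat K^\times.$$

Take the trace from $\F(\psi)$ to $\F$. The degree is a power of $p$, so it is invertible in $\F$. A $p$-power root of unity outside $\F$ has trace zero. Hence the relation still holds when the sum is restricted to $G_0\times U_{m-\mu}/U_m$.

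For $m\ge2\mu$ we have $\chi(1+jp^{m-\mu})=\zeta^j$ for some $\zeta$ of order $p^\mu$. Moreover
$$\operatorname{diag}(1+jp^{m-\mu},1)\,\mathbf u_m\in\mathbf u_m\,\mathbf u(j/p^\mu)\,\cR_p^\times.$$
The representatives of $G_1$ have trivial $p$-component, so they commute with $a\mathbf u_m$. The relation therefore becomes
$$\sum_{j=1}^d\alpha(t_j)F_\zeta(t_ja\mathbf u_m)=0\qquad\text{for all }a\in\hat K^\times.$$

For large $m$, Theorem \ref{thm:CV} gives $\sum_j\alpha(t_j)F_\zeta(b_j)=0$ whenever $a_0\in\hat K^\times$ and $\Nrd(b_j)\in\Q_{>0}\Nrd(t_ja_0)$ for all $j$. Vary $b_1$ while keeping the other $b_j$ fixed. This shows that on $\hat\cB^+$ the function $F_\zeta$ depends only on the reduced norm modulo $\Q_{>0}$. By Lemma \ref{lem:eis} it is zero, which is a contradiction. \qed

\end{document}
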